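# Sannikov's contracting problem with accidents: regularity, optimal contracts and golden parachutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Possamaï and Rossato characterised the principal's value function in Sannikov's model with accidents as a continuous viscosity solution. We prove that it is differentiable outside an explicit countable set, which is empty when prevention effort ranges over an interval, and we give conditions under which it is a classical solution. We prove that an optimal contract always exists if public lotteries are allowed. Lotteries do not change the value, but without them existence can fail. We also show that golden parachutes always occur in some regimes and never in others.

## 1. Introduction

Possamaï and Rossato [PR] added compound Poisson accidents to the model of Sannikov [S]. Let $\delta$ be the ratio of the agent's discount rate to the principal's, and let the agent's utility grow with exponent $1/\gamma$. The main theorem of [PR], Theorem 5.7, states that the problem degenerates if $\gamma\delta\le1$. If $\gamma\delta>1$, it states that the value function is the unique continuous viscosity solution, in a growth class, of an integro-differential equation.

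To my knowledge this is the best result for the model. The authors explicitly leave open differentiability, existence of an optimal contract, the shape of the stopping region, and optimality of a golden parachute [PR, Section 5.2].

Without accidents, Possamaï and Touzi [PT] obtain smoothness and optimal contracts under additional hypotheses. They show that there is no golden parachute if the marginal cost of effort vanishes at zero. Kršek and Possamaï [KP] prove existence in a different model, using measure-valued efforts. The recent results [BDV, HT, QQ] concern finite horizons and Brownian output.

This paper addresses all four questions in the non-degenerate regime $\gamma\delta>1$.

* Theorem 1 gives regularity. Examples 2 and 3 show its limits.
* Theorem 2 gives existence with public lotteries, under no extra hypothesis and with ordinary efforts. It also gives results on existence and non-existence without lotteries.
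* Theorem 3 concerns golden parachutes. With equal discount rates every optimal contract with a positive promise has one, whatever the marginal cost of effort.
* Example 2 shows that the value function can meet its obstacle at a positive point and then leave it. So the threshold property sought in [PR] is false.

The last assertion of [PR, Theorem 5.7(ii)], that the slope at $0$ is non-positive when $\delta>1$, is incorrect; see Example 1. From [PR] we use only the representation of contracts and, in Theorem 3(d), the description of the face-lifted utility.

## 2. Model and results

### Data

The data are those of [PR]. The agent chooses $(a,b)\in A\times B$. The sets $A\subset[0,\bar a]$ and $B\subset[\underline b,m]$ are compact and contain these endpoints, and $0<\underline b<m\wedge\bar a$. Output has drift $a$ and volatility $\sigma>0$. Accidents of mean size $m$ arrive at rate $b/m$.

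The cost $h$ is $C^2$ and strictly convex on $[0,\bar a]\times[\underline b,m]$. It is strictly increasing in $a$ and strictly decreasing in $b$, with $h(0,m)=0$. We call the effort $(0,m)$ *idle*.

Delivering utility $\eta\ge0$ costs the principal $-F(\eta)$. The function $F\in C^1[0,\infty)\cap C^2(0,\infty)$ is strictly concave and decreasing, $F(0)=0$, and
$$-C(1+y^\gamma)\le F(y)\le C-y^\gamma/C,\qquad\gamma>1.$$
Here and below $C$ is a positive constant that may change. The discount rates are $r$ for the agent and $\rho$ for the principal. We put $\delta=r/\rho$ and **assume $\gamma\delta>1$ throughout**.

Let $\psi(p)=\max_{\eta\ge0}\{F(\eta)-p\eta\}$, with maximiser $\hat\eta(p)$. The agent's best responses to a sensitivity $z$ and an accident penalty $k$ are
$$\mathrm{BR}(z,k)=\operatorname*{argmax}_{(a,b)\in A\times B}\{az-kb/m-h(a,b)\}.$$

### Contracts

A *contract with promise $y\ge0$* is defined on a filtered probability space satisfying the usual conditions. It consists of:

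* a stopping time $\tau$ and predictable processes $\eta\ge0$, $Z$, $K$ and $(\alpha,\beta)\in\mathrm{BR}(Z,K)$;
* a Brownian motion $W$ and a counting process $N$ with intensity $\beta/m$;
* a local martingale $M$ with $\mathbb EM_0=0$, such that $[M,W]$ and $[M,N]$ are local martingales.

Put $\tilde N=N-\int\beta/m\,dt$. We require that the stochastic integrals in
$$Y_t=y+\int_0^t r\big(Y-\eta+h(\alpha,\beta)\big)ds+\int_0^t r\sigma Z\,dW-\int_0^t rK\,d\tilde N+M_t$$
be local martingales and that, for $t\le\tau$,
$$0\le Y_t=\mathbb E_t\Big[\int_t^\tau re^{-r(s-t)}(\eta-h)\,ds+e^{-r(\tau-t)}Y_\tau\Big].\tag{1}$$
Terminal terms are $0$ on $\{\tau=\infty\}$. The principal receives $J=\mathbb E\Pi$, where
$$\Pi=\int_0^\tau\rho e^{-\rho t}\big(\alpha-\beta+F(\eta)\big)dt+e^{-\rho\tau}F(Y_\tau).$$
Let $v(y)$ be the supremum of $J$. A contract attaining it is *optimal*.

The process $M$ describes fair public lotteries. By orthogonality it remains a local martingale when the agent changes his effort. So under any effort $\nu$, the process $e^{-rt}Y_t+\int_0^tre^{-rs}(\eta-h(\nu))ds$ is a local supermartingale bounded below. Hence $(\alpha,\beta)$ is a best response.

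Call *plain* an admissible contract of [PR] together with a best response. Such a contract depends only on output. By [PR, Theorem 5.2 and its proof], the agent's continuation value then has the above form with jump term $r\int\!\!\int U\,d\tilde\mu$. Here $\tilde\mu$ is the compensated accident measure, and $K$ is minus the mean of $U$ over accident sizes. Thus a plain contract is a contract, with $M=r\int\!\!\int(U+K)\,d\tilde\mu$.

The value function $v^{\rm SB}(y)$ of [PR] is the supremum of $J$ over plain contracts. For a reservation utility $y_R\ge0$, the principal's value is $\sup_{y\ge y_R}v^{\rm SB}(y)$.

### Notation

Fix $\bar z>\max h_a$ and $\bar k>m\max|h_b|$. Projecting $(z,k)$ onto $[0,\bar z]\times[0,\bar k]$ does not change $\mathrm{BR}(z,k)$.

A *control* is $c=(\eta,a,b,z,k)$ with $\eta\ge0$, $(z,k)$ in this box and $(a,b)\in\mathrm{BR}(z,k)$. Let $\mathcal C(y)$ be the set of controls with $rk\le y$. Let $\mathcal C_0(y)$ be the subset with $z=0$, which forces $a=0$. Put
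$$f(c)=a-b+F(\eta),\quad d(y,c)=\delta\Big(y-\eta+h(a,b)+\frac{kb}m\Big),\quad\lambda=\frac b{m\rho},\quad\omega=\frac{r\delta\sigma^2}2,$$
$$\mathcal A^cw(y)=d\,w'(y)+\omega z^2w''(y)+\lambda[w(y-rk)-w(y)]-w(y),$$
$$G_w(y,p,c)=f(c)+d\,p+\lambda[w(y-rk)-w(y)]-w(y).$$
Thus $\mathcal A^cw+f=G_w(y,w',c)+\omega z^2w''$. With $\Psi(k)=w(y)-w(y-rk)-rkp$,
$$G_w=a-b+\delta ph+\big[F(\eta)+\delta p(y-\eta)-w(y)\big]-\lambda\Psi(k).\tag{2}$$
If $w$ is concave and $p$ is a supergradient at $y$, then $\Psi$ is non-negative and non-decreasing. If also $w\ge F$, then
$$G_w\le a-b+p\,h(a,b)\qquad\text{when }\delta=1.\tag{3}$$
The set of controls is closed, and $G_w\to-\infty$ superlinearly as $\eta\to\infty$. So in compactness arguments we may treat this set as compact.

Write $G=G_v$ and $G(y,c)=G(y,v'_+(y),c)$. Define
$$O=\{y>0:v(y)>F(y)\},\qquad\Gamma(y)=0\vee\sup_{c\in\mathcal C(y),\,z>0}\frac{G(y,c)}{\omega z^2},$$
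$$D=\Big\{y\in O:\max_{\mathcal C_0(y)}G(y,c)=0\Big\},\qquad L=\Big\{y\in O:\max_{\mathcal C(y)}G(y,c)<0\Big\}.$$
On $D$ the equation is of first order. On $L$ the principal strictly prefers an immediate lottery. Finally, let
$$\Sigma=\Big\{rm\,\frac{h(0,b_1)-h(0,b_2)}{b_2-b_1}:(b_1,b_2)\text{ is a component of }[\underline b,m]\setminus B\Big\}.$$

### Results

**Theorem 1.** We have $v^{\rm SB}=v$. This function is concave and locally Lipschitz on $[0,\infty)$, and $v(0)=0$.

(a) It is differentiable at every point of $(0,\infty)\setminus\Sigma$. In particular $v\in C^1(0,\infty)$ if $B$ is an interval.

(b) The set $D$ is closed in $O$. On $O\setminus D$, $v$ is locally $C^{1,1}$ and $-v''=\Gamma$ a.e. If $A$ and $B$ are intervals, then $v\in C^2(O\setminus D)$. If $\delta=1$, then $v'_+>0$ on $D$.

(c) Assume

> (N) $A$ and $B$ are intervals, $h_a(0,\cdot)\equiv0$ and $h_{bb}>0$.

Then $D=\emptyset$ and $v\in C^2(O)\cap C^{1,1}_{\rm loc}(0,\infty)$.

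The cost $a^2/2+1/b-1/m$ of [PR, Example 4.5] satisfies (N).

**Theorem 2.** (a) For every $y\ge0$ there is an optimal contract whose controls are Borel functions of $Y_{t-}$. The principal's value is attained for every reservation utility.

(b) If $y\in L$, no plain contract attains $v(y)$.

(c) Suppose that $\delta=1$, $A=[0,\bar a]$, $h=c_1a^2/2+c_2a+h_2(b)$ and $D=\emptyset$. Then every $v(y)$ is attained by a plain contract if and only if $L=\emptyset$. If $\max_a\{a+F'(0)h(a,m)\}\ge m$, then, whatever $L$ is, a plain contract attains $v(y)$ for every $y\le\inf\{x>0:x\notin O\}$. In that case the problem with $y_R=0$ has a plain solution.

A contract grants a *golden parachute worth more than $l\ge0$* if there are a stopping time $\theta\le\tau$ and an event in $\mathcal F_\theta$ of positive probability on which $\theta<\infty$, $Y_\theta>l$, and the agent is idle a.e. on $(\theta,\tau)$. If $l$ is not mentioned, it is $0$. The parachute is a *lump sum* where $\theta=\tau$ and a *pension* where $\theta<\tau$. Put
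$$\kappa=\inf\Big\{\frac{h(a,b)}{a+m-b}:(a,b)\in A\times B,\ (a,b)\ne(0,m)\Big\}.$$

For $\delta>1$ we use the following result. Assume, as in [PR, Assumption 3.2], that $m+F(y)-\delta yF'(y)-\psi(\delta F'(y))$ decreases strictly to $-\infty$. Let $\bar y$ be the first point where it is non-positive. By [PR, Proposition 3.5 and its proof], the face-lifted utility $\bar F\ge F$ is $C^1$, concave and decreasing, equals $F$ on $[0,\bar y]$, and satisfies
$$\psi(\delta\bar F')+\delta y\bar F'-\bar F-m\le0,\quad\text{with equality on }[\bar y,\infty).\tag{4}$$

**Theorem 3.** (a) If $\delta=1$, then $O$ is bounded. Every optimal contract with promise $y>0$ grants a lump-sum golden parachute. If $y\in O$, it grants one worth more than $y$.

(b) If $\delta<1$ and $\kappa>0$, then for large $y$ every optimal contract is a perpetual pension. Every optimal contract with promise $y>0$ grants a golden parachute. If $y\in O$, it grants one worth more than $y$.

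(c) If $\kappa=0$ and $A$ and $B$ are intervals, no optimal contract grants a pension.

(d) Let $\delta>1$, with the assumption above, and let $y_1>\bar y$. If $v(y_1)>\bar F(y_1)$, then $v>\bar F$ on $[y_1,\infty)$. If $v(y_1)\ge0$, then no optimal contract, for any promise, grants a golden parachute.

In the cases not decided by Theorem 3, I do not give a criterion for golden parachutes in terms of the data.

## 3. The value function is the least supersolution

For a contract, let $c_t$ be the control obtained from $(\eta,\alpha,\beta,Z,K)_t$ by projecting $(Z,K)$ onto the box.

**Lemma 1.** We have $c_t\in\mathcal C(Y_{t-})$ a.e. on $[0,\tau]$. For concave $\varphi\in C^2[0,\infty)$, the process
$$e^{-\rho t}\varphi(Y_t)-\int_0^t\rho e^{-\rho s}\mathcal A^{c_s}\varphi(Y_s)\,ds$$
is a local supermartingale on $[0,\tau]$.

*Proof.* Let $I=1_{\{Y_-<rK\}}$. At a jump of $N$ with $I=1$ we have $\Delta M>0$, because $Y\ge0$. So $\int I\,d[M,N]$ is an increasing local martingale, and it vanishes. Hence $\int I\,dN=0$. Since $\beta\ge\underline b$, we get $I=0$ a.e.

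Apply Itô's formula. Since $[M,W]=0$, the second-order term is at most $\rho\omega z^2\varphi''dt$. Jumps other than accidents give non-positive corrections. At an accident, concavity gives
$$\varphi(Y)-\varphi(Y_-)-\varphi'(Y_-)\Delta Y\le\varphi(Y_--rk)-\varphi(Y_-)+rk\varphi'(Y_-)+\xi\big(\Delta M-r(K-k)\big),$$
where $\xi=\varphi'(Y_--rk)-\varphi'(Y_-)\ge0$. We have $\xi(K-k)\ge0$, because $K<k$ only if $k=0$. Also $\int\xi\,d[M,N]$ is a local martingale. Compensating the remaining terms gives the claim. ∎

A *supersolution* is a concave, locally Lipschitz function $w\ge F$ on $[0,\infty)$ such that, for a.e. $y>0$,
$$\mathcal A^cw(y)+f(c)\le0\quad\text{for all controls with }rk<y.\tag{5}$$

**Lemma 2.** Let $w$ be a supersolution, and take a contract with promise $y$ and $J>-\infty$. Then $J\le C-y^\gamma/C$, the process $e^{-\rho t}Y_t^\gamma$ is of class (D) on $[0,\tau]$, and
$$J+\mathbb E\Big[\int_0^\tau\rho e^{-\rho t}G_w(Y_t,w'_+(Y_t),c_t)^-dt+e^{-\rho\tau}(w-F)(Y_\tau)\Big]\le w(y).\tag{6}$$
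Put $S_t=e^{-\rho t}w(Y_t)+\int_0^t\rho e^{-\rho s}f(c_s)ds$ and $S_\infty=\Pi$. For stopping times $\theta\le\tau$ we have $\mathbb ES_\theta\le w(y)$ and $S_\theta\ge\mathbb E_\theta\Pi$.

*Proof.* Let $\Xi_t=1_{\{t\le\tau\}}\big(\int_t^\tau e^{-\rho s}\eta^\gamma ds+e^{-\rho\tau}Y_\tau^\gamma\big)$. The growth of $F$ gives $J\le C-\mathbb E\Xi_0/C$. So $\mathbb E\Xi_0<\infty$ and $\mathbb E\Xi_t\to0$. Since $r>\rho/\gamma$, Hölder's inequality in (1) gives
$$1_{\{t\le\tau\}}e^{-\rho t}Y_t^\gamma\le C\,\mathbb E_t\Xi_t.\tag{7}$$
This proves the first two claims.

We mollify from the right, in the spirit of Krylov [K]. Let $w_\varepsilon(y)=\int w(y+\varepsilon x)\chi(x)dx$, where $\chi$ is a smooth probability density supported in $(0,1)$. The drift $d$ is unchanged when $y$ and $\eta$ both increase by $\varepsilon x$, and the singular part of $w''$ is non-positive. So (5) gives, for all $y\ge0$ and $c\in\mathcal C(y)$,
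$$\mathcal A^cw_\varepsilon(y)+f(c)\le F(\eta)-F(\eta+\varepsilon)\le C\varepsilon(1+\eta^\gamma).$$
The left side is also at most $G_\varepsilon:=G_{w_\varepsilon}(y,w_\varepsilon',c)$. By Lemma 1,
$$e^{-\rho t}w_\varepsilon(Y_t)+\int_0^t\rho e^{-\rho s}\big(f+G_\varepsilon^--C\varepsilon(1+\eta^\gamma)\big)ds$$
is a local supermartingale on $[0,\tau]$. By (7) it is bounded below by a uniformly integrable martingale, and the negative part of its first term tends to $0$ in $L^1$ on $\{\tau=\infty\}$. Also $\mathbb Ew_\varepsilon(Y_0)\le w_\varepsilon(y)$. Apply optional sampling and let $\varepsilon\to0$, using $w_\varepsilon'\to w'_+$ and Fatou's lemma. ∎

**Proposition 3.** The function $v$ is the least supersolution. Moreover $v=v^{\rm SB}\le\bar a$ and $v(0)=0$.

*Proof.* Call a contract *simple* if it depends only on output, $M=0$, and $\tau,\eta,Z,K,Y$ are bounded. Simple contracts are plain. Let $v_0$ be their value function, so that $F\le v_0\le v^{\rm SB}\le v$. By Lemma 2, $v$ lies below every supersolution. We show that $v_0$ is a supersolution.

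*Step 1: a barrier.* Comparing a best response with the idle effort gives $h\le\bar az+y/r$ on $\mathcal C(y)$. Since $a=0$ when $z=0$, compactness gives $a\le\underline b/2+Cz$.

Let $\varphi(y)=\Lambda^{-1}\log(1+\Lambda e^{\Lambda\bar a}y)$ and $w=\varphi\wedge\bar a$. Where $\varphi<\bar a$ we have $\varphi'\ge1$, $y\varphi'\le1/\Lambda$ and $\varphi''=-\Lambda\varphi'^2$. There, by (2),
$$\mathcal A^cw+f\le-\underline b/2+C/\Lambda+Cz\varphi'-\omega\Lambda(z\varphi')^2,$$
which is negative for large $\Lambda$. Where $\varphi>\bar a$, (5) is clear. Hence $v\le w$, so $v\le\bar a$ and $v(y)\le Cy$.

*Step 2: concavity.* Let $y_1<y<y_2$. Take $Z=-n$, $K=0$, idle effort and $\eta=Y$, so that $Y=y-r\sigma nW$. If $Y$ reaches $y_1$ or $y_2$ before time $t$, continue with a nearly optimal simple contract. Otherwise terminate at $t$. Letting $n\to\infty$ and then $t\to0$ shows that $v_0$ is concave. By Step 1 it is locally Lipschitz on $[0,\infty)$.

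*Step 3: inequality (5).* Raising $\eta$ and $Y$ by the same constant $x\in[0,1]$ turns a simple contract into another one, and lowers $J$ by at most $Cx(1+\mathbb E\Xi_0)$. Using a finite grid, we can therefore choose $\varepsilon$-optimal simple contracts measurably and with uniform bounds, for all promises in a compact set.

Suppose $v_0$ has a second-order expansion at $y$, and let $rk<y$. Use the constant control $c$ until the first of the following times: $t$, the first accident, and the exit from a small interval around $y$. Call this time $\theta$, and then continue as just described. This gives
$$v_0(y)\ge\mathbb E\Big[\int_0^\theta\rho e^{-\rho s}f(c)ds+e^{-\rho\theta}v_0(Y_\theta)\Big].$$
If no accident has occurred, bound $v_0(Y_\theta)$ below by the Taylor polynomial at $y$ with second derivative $v_0''(y)-\varepsilon$. Apply Itô's formula, divide by $t$, and let $t\to0$ and then $\varepsilon\to0$. This yields (5). ∎

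Lemma 2 with $w=v$ now shows that every optimal contract satisfies
$$G(Y_t,c_t)\ge0\text{ a.e. on }[0,\tau),\qquad Y_\tau\notin O\text{ on }\{\tau<\infty\},\qquad S_\theta=\mathbb E_\theta\Pi.\tag{8}$$
The last identity says that its continuation after any stopping time is optimal.

## 4. Regularity

**Lemma 4.** (i) For $y>0$ and $c\in\mathcal C_0(y)$ we have $G(y,c)\le0$. If $y\notin\Sigma$, then also $G(y,v'_-(y),c)\le0$. For a.e. $y$, we have $G(y,c)+\omega z^2v''(y)\le0$ for all $c\in\mathcal C(y)$.

(ii) If a quadratic polynomial $\varphi$ with $\varphi''<0$ touches $v$ locally from above at $y_0\in O$, then
$$\max_{c\in\mathcal C(y_0)}\{G(y_0,\varphi'(y_0),c)+\omega z^2\varphi''\}\ge0.$$

*Proof.* (i) A control $c\in\mathcal C(y)$ satisfies (5) at a.e. $x>y$. If $z=0$, let $x\downarrow y$. In general, average over $x\in(y,y+\varepsilon)$ and use $v'_+(y+\varepsilon)-v'_+(y)\le\int_y^{y+\varepsilon} v''dx$. This gives the last claim wherever $v'_+$ is differentiable.

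If $z=0$ and $rk<y$, let $x\uparrow y$. If $rk=y\notin\Sigma$, then $\mathrm{BR}(0,k)$ is a singleton by strict convexity. So $c$ is a limit of controls with $z=0$ and smaller $k$.

(ii) This is Perron's argument [I]. Suppose the maximum is negative. It is upper semicontinuous in $(y_0,\varphi',\varphi'')$. So, for small $q>0$, it stays below a negative constant on a small interval around $y_0$ when $\varphi$ is replaced by the concave polynomial $\varphi_\varepsilon=\varphi+q(y-y_0)^2-\varepsilon$.

Let $w=v\wedge\varphi_\varepsilon$ on that interval and $w=v$ elsewhere. For small $\varepsilon$ we have $w=v$ near the endpoints, so $w$ is concave, and $w\ge F$. Also $v-\varepsilon\le w\le v$. Inequality (5) holds a.e. on $\{w=v\}$ because $w\le v$. It holds on $\{w<v\}$ because $G_w\le G+(1+\lambda)\varepsilon$. So $w$ is a supersolution with $w(y_0)<v(y_0)$, contradicting Proposition 3. ∎

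**Proof of Theorem 1(a).** Suppose $p_+:=v'_+(y)<p_-:=v'_-(y)$. Then $y\in O$, since a concave function touched from below by $F$ is differentiable there.

For $p\in(p_+,p_-)$, parabolas with slope $p$ and arbitrarily negative curvature touch $v$ from above at $y$. By Lemma 4(ii) and compactness, some $c\in\mathcal C_0(y)$ has $G(y,p,c)\ge0$. Since $G(y,p_+,c)\le0$, we have $d(y,c)\ge0$. Letting $p\downarrow p_+$ shows:
$$\text{at a kink }y,\text{ some control in }\mathcal C_0(y)\text{ has }G(y,\cdot)=0\text{ and }d\ge0.\tag{9}$$

Now let $y\notin\Sigma$, and take $c$ for a fixed $p\in(p_+,p_-)$. By Lemma 4(i), $G(y,\cdot,c')\le0$ on $[p_+,p_-]$ for all $c'\in\mathcal C_0(y)$. The affine function $G(y,\cdot,c)$ therefore vanishes on this interval. So $d=0$, which forces $\eta>0$. Moreover $\eta$ maximises $G(y,p',\cdot)$ for every $p'\in[p_+,p_-]$. Hence $F'(\eta)=\delta p'$ for all these $p'$, which is absurd. ∎

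**Proof of Theorem 1(b).** By (9), $D$ contains all kinks. So $D$ is the set of $y\in O$ such that $G(y,p,c)\ge0$ for some supergradient $p$ and some $c\in\mathcal C_0(y)$. This set is closed in $O$.

On a compact subset of $O\setminus D$, compactness gives $z_0>0$ such that
$$G(y,c)\ge0\ \Longrightarrow\ z\ge z_0.\tag{10}$$
So $\Gamma$ is bounded there.

Let $C>\sup\Gamma$ on a compact interval in $O\setminus D$. By Lemma 4(ii), no parabola with second derivative $-C$ touches $v$ from above inside it. So $v+Cy^2/2$ is convex there, and $v$ is $C^{1,1}$.

Lemma 4(i) and concavity give $-v''\ge\Gamma$ a.e. Where $v''$ exists and is negative, Lemma 4(ii) with $\varphi''\downarrow v''$ gives the reverse inequality. So $-v''=\Gamma$ a.e.

If $A$ and $B$ are intervals, $\mathrm{BR}$ is a continuous function. Then $\Gamma$ is continuous by (10), and $v\in C^2(O\setminus D)$. The last claim follows from (3) with $a=0$. ∎

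**Lemma 5.** Let $A$ and $B$ be intervals, $y_0>0$ and $c\in\mathcal C_0(y_0)$. Then $G(y_0,c)<0$ if (N) holds, or if $\kappa=0$ and $b=m$.

*Proof.* Suppose $G(y_0,c)=0$, and first assume (N). Take $y$ near $y_0$ on a side where $d(y_0,c)(y-y_0)\le0$. Then $d(y_0,c)(v'(y)-v'(y_0))\ge0$.

Put $a'=C_1|y-y_0|$ and $k'=k\wedge(y/r)$. Let $b'$ maximise $x\mapsto-k'x/m-h(a',x)$ on $B$, and put $z'=h_a(a',b')$. By convexity of $h$, the control $c'=(\eta,a',b',z',k')$ belongs to $\mathcal C(y)$.

Since $h_a(0,\cdot)=h_{ab}(0,\cdot)=0$ and $h_{bb}>0$,
$$z'=O(a'),\qquad h(a',b')-h(0,b')=O(a'^2),\qquad|b'-b|\le C|y-y_0|+o(a').$$
Hence $G(y,c')\ge a'-o(a')-C|y-y_0|$, with $C$ independent of $C_1$. For large $C_1$ and $y$ near $y_0$ this is at least $a'/2$. Lemma 4(i) now gives
$$-v''(y)\ge\frac{a'}{2\omega z'^2}\ge\frac1{C|y-y_0|}$$
a.e. on that side of $y_0$. This is impossible, because $v'$ is locally bounded.

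In the second case we may take $k=0$, by (2). The condition $\kappa=0$ means $h_a(0,m)=0$ or $h_b(0,m)=0$. If $h_a(0,m)=0$, the same argument applies with $k'=0$ and $b'=m$.

If $h_b(0,m)=0$, let $b'\uparrow m$ with $z'=0$ and $k'=-mh_b(0,b')=O(m-b')$. Then $h(0,b')=o(m-b')$. Also $\Psi(k')=o(k')$, because $v$ is differentiable. By (2), $G(y_0,c')=(1+o(1))(m-b')>0$, contradicting Lemma 4(i). ∎

**Proof of Theorem 1(c).** Lemma 5 gives $D=\emptyset$, so $v\in C^2(O)$. It also gives (10), and thus local boundedness of $\Gamma$, on all of $(0,\infty)$. A parabola touching $v$ from above at a point $y\notin O$ has second derivative at least $F''(y)$. So the argument of part (b) gives $v\in C^{1,1}_{\rm loc}(0,\infty)$. ∎

## 5. The drift where the equation is of first order

The next lemma underlies both remaining theorems. Part (ii) is the reason that measure-valued efforts are not needed. For $y>0$ let
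$$\Delta(y)=\{d(y,c):c\in\mathcal C_0(y),\ G(y,c)=0\}.$$

**Lemma 6.** (i) If $\delta\le1$, then $\Delta(y)\subset(0,\infty)$.

(ii) If $\Delta(y)$ contains numbers of both signs, then it contains $0$.

(iii) Suppose $0\notin\Delta(y)$. Let $\mathsf s=\pm1$ be the common sign of its elements, with $\mathsf s=1$ if it is empty. There is $C$ such that, for $x$ near $y$ and $c\in\mathcal C(x)$,
$$\mathsf s\,d(x,c)+Cz^2+C\,G(x,c)^-\ge1/C.\tag{11}$$

*Proof.* Put $p=v'_+(y)$. By Lemma 4(i), all controls in the definition of $\Delta(y)$ have $\eta=\hat\eta(\delta p)$. If one of them has $d\le0$, then $\eta\ge y>0$ and $\delta p=F'(\eta)<0$.

(i) Suppose such a control has $d\le0$. If $\delta=1$, then (3) gives $G<0$, a contradiction.

If $\delta<1$, we use a perturbation of inverse Euler type [R]. Apply Lemma 4(i) at $y+\varepsilon$ with $\eta$ replaced by $\eta+\varepsilon$, and subtract $G(y,c)=0$. The drift is unchanged, and $d\,(v'_+(y+\varepsilon)-p)\ge0$. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives
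$$0\ge\delta p-p+\lambda\big(v'_+(y-rk)-p\big)\ge(\delta-1)p>0,$$
a contradiction.

(ii) A negative element gives $\eta>y$ and $q:=-\delta p>0$. Let $(\eta,0,b,0,k)$ give a positive element. The least penalty that implements $b$ is
$$k_0=m\sup_{b'\in B,\,b'>b}\frac{h(0,b)-h(0,b')}{b'-b},$$
with $k_0=0$ if $b=m$. Every penalty in $[k_0,k]$ implements $b$. As a function of the penalty, $G$ is non-increasing by (2) and non-positive. So $G=0$ for all these penalties. By the intermediate value theorem it suffices to show that $d<0$ at $k_0$.

Each $b'>b$ in $B$ is implemented by $k'=-mh_b(0,b')$, and $k'\le k_0$ by convexity. The corresponding control has $G\le0$ and $\Psi(k')\le\Psi(k_0)$. Comparing the two controls in (2) gives
$$q\big(h(0,b)-h(0,b')\big)\le(b'-b)\Big(1+\frac{\Psi(k_0)}{m\rho}\Big).$$
Hence $qk_0b/m\le b+\lambda\Psi(k_0)$, which is also true if $b=m$. The equation $G=0$ reads
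$$q(y-\eta+h)=F(\eta)-v(y)-b-\lambda\Psi(k_0).$$
Adding the two relations gives $qd/\delta\le F(\eta)-v(y)<F(y)-v(y)\le0$.

(iii) By compactness it suffices to show that $\mathsf s\,d(y,c)>0$ whenever $c\in\mathcal C_0(y)$ and $G(y,p',c)\ge0$ for some supergradient $p'$. This is clear if $v$ is differentiable at $y$. At a kink, $\mathsf s=1$ by (9). If such a control had $d\le0$, then $G(y,p,c)\ge G(y,p',c)\ge0$. So $d\in\Delta(y)$, a contradiction. ∎

## 6. Proof of Theorem 3

**Large promises.** Let $H(p)=\max_{A\times B}\{a-b+ph\}$. For $p<0$ put $p_t=pe^{(\rho-r)t}$. By (1), every contract satisfies
$$J-py=\mathbb E\Big[\int_0^\tau\rho e^{-\rho t}\big(\alpha-\beta+\delta p_th+F(\eta)-\delta p_t\eta\big)dt+e^{-\rho\tau}\big(F(Y_\tau)-p_\tau Y_\tau\big)\Big]\le\mathbb E\,\mathcal L_p(\tau),$$
where
$$\mathcal L_p(T)=\int_0^T\rho e^{-\rho t}(H+\psi)(\delta p_t)dt+e^{-\rho T}\psi(p_T).$$
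This is the first-best bound of [PT, PR].

Let $\delta=1$ and $p=F'(y)$. The bound reads $J\le F(y)+H(p)\,\mathbb E(1-e^{-\rho\tau})$. As $p\to-\infty$, $H(p)\to-m<0$. So for large $y$ we have $v(y)=F(y)$, and every optimal contract has $\tau=0$.

Let $\delta<1$ and $\kappa>0$. If $\delta p<-1/\kappa$, then $H(\delta p_t)=-m$ for all $t$, and only the idle effort attains this maximum. Then
$$\mathcal L_p(\infty)-\mathcal L_p(T)=e^{-\rho T}\big(\Theta(p_T)-m\big),\qquad\Theta(p)=\int_0^\infty\rho e^{-\rho t}\psi(\delta p_t)dt-\psi(p).$$
Put $\gamma'=\gamma/(\gamma-1)$. For $p\le0$ we have $|p|^{\gamma'}/C-C\le\psi(p)\le C(1+|p|^{\gamma'})$. So $\Theta$ is finite, because $\gamma\delta>1$.

Since $\int_0^\infty\rho e^{-\rho t}\delta p_t\,dt=p$, the number $\Theta(p)$ is the average of the non-negative quantities
$$\psi(\Lambda p)-\psi(p)-(\Lambda-1)p\psi'(p),\qquad\Lambda=\delta e^{(\rho-r)t}.$$
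For $\Lambda\ge1$ these are at least $(\Lambda^{\gamma'}/C-C\Lambda)|p|^{\gamma'}-C\Lambda$. Integrating over one time interval on which $\Lambda$ is large shows that $\Theta(p)\to\infty$ as $p\to-\infty$. So for very negative $p$, the function $\mathcal L_p$ is maximal only at $T=\infty$.

The perpetual pension $\eta_t=\hat\eta(\delta p_t)$ attains the bound. Its promise $\int_0^\infty re^{-rt}\eta_t\,dt$ is continuous and monotone in $p$, and tends to infinity as $p\to-\infty$. Hence for all large $y$ every optimal contract has $\tau=\infty$ and is always idle.

**Parts (a) and (b).** Take an optimal contract and $0<l<y<y^\sharp$, where all promises from $y^\sharp$ upwards are large in the above sense. Let $\theta=\tau\wedge\inf\{t:Y_t\ge y^\sharp\}$. By Lemma 6 and (8), $d+Cz^2\ge1/C$ a.e. while $Y\in[l,y^\sharp]$.

Let $\varphi$ be convex, $C^2$ and of linear growth, with $\varphi(x)=((x-l)^+)^n$ on $[0,y^\sharp]$. For $x=Y_t\in(l,y^\sharp)$ and large $n$,
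$$\mathcal A^{c_t}\varphi(x)\ge n(x-l)^{n-1}\Big(d+\frac{(n-1)\omega z^2}{x-l}\Big)-(1+\lambda)(x-l)^n\ge0.$$
For $x\le l$ the left side is $0$. By Lemmas 1 and 2, $e^{-\rho t}\varphi(Y_t)$ is a submartingale of class (D) on $[0,\theta]$. Hence
$$\mathbb E\big[e^{-\rho\theta}\varphi(Y_\theta);\theta<\infty\big]\ge\varphi(y)>0.$$

So with positive probability $\theta<\infty$ and $Y_\theta>l$. Where $\theta=\tau$, this is a lump sum. Elsewhere $Y_\theta\ge y^\sharp$, and the continuation is optimal by (8). The argument for large promises, applied conditionally on $\mathcal F_\theta$, excludes this case if $\delta=1$ and gives a perpetual pension if $\delta<1$.

If $y\in O$, choose $l$ with $[l,y]\subset O$. Since $Y_\tau\notin O$, the parachute is worth more than $y$.

**Part (c).** By (2) and Lemma 5, $G(x,c)<0$ for every $x>0$ and every idle $c\in\mathcal C(x)$. During a pension $Y$ stays positive for a positive time, by right-continuity. This contradicts (8).

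**Part (d).** Let $\eta(y)=\hat\eta(\delta\bar F'(y))$. On $[\bar y,\infty)$, (4) gives
$$F(\eta)+\delta\bar F'(y)(y-\eta)=\bar F(y)+m>F(y),$$
so $\eta(y)\ne y$. Also $\eta(\bar y)\ge\bar y$. This is trivial if $\bar y=0$, and otherwise follows from $\delta\bar F'(\bar y)<F'(\bar y)$. By continuity, $d(y):=\delta(y-\eta(y))<0$ on $[\bar y,\infty)$.

Apply Lemma 4(i) to the control $(\eta(y),0,m,0,0)$ and subtract (4). Then $g=v-\bar F$ satisfies $g'\ge-g/|d|$ a.e. on $[y_1,\infty)$. So $g(y_1)>0$ implies $g>0$ there.

If $v(y_1)\ge0$, concavity also gives $v\ge0>\bar F$ on $(0,y_1]$. So $v>\bar F$ on $(0,\infty)$. By (2) and (4), $\bar F$ satisfies (5) for idle controls. The proof of Lemma 2 therefore bounds the payoff of an idle continuation after $\theta$ by $\bar F(Y_\theta)$. If $Y_\theta>0$, this contradicts (8). ∎

## 7. Proof of Theorem 2

The optimal volatility may be discontinuous, and it vanishes on $D$. So the continuation utility can be sticky, as in [Z, GZ]. We need the following lemma. Write $\ell^x$ and $\ell^{x-}$ for the right and left local times of a continuous semimartingale [RY, Chapter VI].

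**Lemma 7.** Let $\mu$ and $\varsigma\ge0$ be bounded Borel functions on $\mathbb R$ with $\mu+C\varsigma^2\ge1/C$. Suppose $\varsigma$ vanishes on a closed set $E$ and is locally bounded away from zero off $E$. Then from every starting point the equation
$$dX=\mu(X)dt+\varsigma(X)d\widetilde W$$
has a weak solution such that $\ell^{x-}=0$ for all $x\in E$, and $\ell^x=0$ for all but countably many $x\in E$.

*Proof.* Define $X^n$ as follows. If it is within $1/n$ of $E$, move it upwards at speed $1/C$ for time $1/n$, and then check again. Otherwise run the equation until the distance to $E$ is $1/n$. Off $E$ the equation is weakly well posed [KS, Section 5.5].

Let $V^n$ be the finite-variation part of $X^n$ and $Q^n$ its quadratic variation. The triples $(X^n,V^n,Q^n)$ are tight. In a limit $(X,V,Q)$, the process $X-V$ is a martingale with bracket $Q$. The processes $V$ and $Q$ are Lipschitz, with $V'+CQ'\ge1/C$. No $X^n$ crosses a point of $E$ downwards, so
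$$x\in E,\ X_s>x\ \Longrightarrow\ X_t\ge x\text{ for all }t\ge s.\tag{12}$$

Fix a compact set disjoint from $E$. Tanaka's formula and the occupation formula give $\mathbb E\int_0^T|g(X^n)|dt\le C_T\|g\|_{L^1}$ for $g$ supported in that set, uniformly in large $n$. The same type of bound follows for $X$.

For $\chi\in C_c(\mathbb R\setminus E)$ and large $n$, we have $\int\chi(X^n)dV^n=\int(\chi\mu)(X^n)dt$, and likewise for $Q^n$ and $\varsigma^2$. Approximate $\chi\mu$ and $\chi\varsigma^2$ in $L^1$ by continuous functions and pass to the limit. This gives $V'=\mu(X)$ and $Q'=\varsigma^2(X)$ a.e. on $\{X\notin E\}$.

We have $\ell^x-\ell^{x-}=2\int1_{\{X=x\}}dV$, which vanishes identically for all but countably many $x$. Let $x\in E$. By (12), the path is first at most $x$ and afterwards at least $x$. In the first period $\ell^x$ does not grow, and in the second $\ell^{x-}$ does not grow. So $\ell^x=0$ for all but countably many $x\in E$.

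By the occupation formula, $Q'=0$, and hence $V'\ge1/C$, a.e. on $\{X\in E\}$. Thus $\ell^{x-}\le\ell^x$ for $x\in E$. So $\ell^{x-}$ does not grow in the first period either.

Finally, use a new clock with rate $1$ off $E$ and rate $V'/\mu(X)$ on $E$. This rate is bounded above and away from zero. The time-changed process solves the equation, and its local times are only reparametrised. ∎

### Part (a)

For $y\notin O$, terminate at once. Let $y\in O$.

*Step 1: feedback.* The set $D_0=\{x\in O:0\in\Delta(x)\}\subset D$ is closed in $O$, by (11). Choose a Borel map $c(x)\in\mathcal C(x)$ such that:

* on $D$, $z=0$ and $G(x,c)=0$, and on $D_0$ also $d=0$;
* on $O\setminus(D\cup L)$, $z>0$ and $G(x,c)=\omega z^2\Gamma(x)$.

This is possible because the sets of such controls are non-empty and compact, by (10), and have a Borel graph. In both cases $\eta=\hat\eta(\delta v'_+(x))$.

Put $\iota=1_{O\setminus L}$, $\mu=\rho d\,\iota$ and $\varsigma=r\sigma z\,\iota+1_L$. These functions are bounded on bounded sets, and $\mu\le C(1+x)\iota$. We work first in an auxiliary time. Real time will stand still on $L$.

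*Step 2: motion between accidents.* By (10) and (11), Lemma 7 applies near every point of $O\setminus D_0$. Take $E$ to be the part of $D$ in a small compact interval, set $(\mu,\varsigma)=(0,1)$ outside that interval, and reflect the line if $\mathsf s=-1$.

The local solution satisfies $\int_D\ell^{x-}v''(dx)=0$. This is immediate if $\mathsf s=1$. If $\mathsf s=-1$, then $\ell^{x-}$ vanishes on $D$ outside a countable set, and $v''$ has no atoms in the interval, by (9) and (11).

The Itô–Tanaka formula reads $dv(X)=v'_+(X)dX+\frac12\int d\ell^{x-}\,v''(dx)$. Together with Theorem 1(b) and the choice of $c$, it shows that
$$v(X_s)+\int_0^s\rho\iota\big(f+\lambda[v(X-rk)-v(X)]-v(X)\big)du\quad\text{is a local martingale.}\tag{13}$$

Concatenate these local solutions until $X$ leaves $O\setminus D_0$. The bound on $\mu$ excludes explosion. If $X$ reaches $D_0$, keep it there; the equation and (13) still hold. If $X$ leaves $O$, stop.

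The equation and (13) are Borel conditions on the starting point and the law. By the Jankov–von Neumann theorem, the law can be chosen as a universally measurable function of the starting point. This justifies the concatenations here and in the next step.

*Step 3: accidents.* Let $X$ jump to $X-rk$ at rate $\iota b/m\le1$ and restart from there. Put $T_s=\int_0^s\iota(X)du$. By (13),
$$\hat S_s=e^{-\rho T_s}v(X_s)+\int_0^s\rho e^{-\rho T}f\,dT$$
is a local martingale. It is bounded above, so it is a submartingale. Since $v(x)\le C-x^\gamma/C$, for all finite stopping times $\theta$,
$$\mathbb E\Big[e^{-\rho T_\theta}X_\theta^\gamma+\int_0^\theta e^{-\rho T}\eta^\gamma dT\Big]\le C.\tag{14}$$

Let $\theta_t$ be the first auxiliary time at which $T$ exceeds $t$ or $X$ leaves $O$. We claim that it is finite. The process $e^{-CT}(1+X)$ is a non-negative local supermartingale, so $X$ is a.s. bounded up to $\theta_t$. Let $\hat M=\int1_L(X)d\widetilde W$. Stopped at $\theta_t$ and at the passage of any fixed level, both $X$ and $X-\hat M$ are bounded in $L^2$. So $\hat M$ is bounded in $L^2$, and its bracket, the time spent in $L$, is finite. This proves the claim.

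*Step 4: real time.* Let $\tau$ be the value of $T$ when $X$ leaves $O$, with $\tau=\infty$ if it never does. Put
$$Y_t=X_{\theta_t},\qquad W_t=\int_0^{\theta_t}\iota\,d\widetilde W,\qquad M_t=\hat M_{\theta_t},$$
and let $N_t$ count the accidents up to $\theta_t$. Up to $\tau$, $W$ is a Brownian motion, $N$ has intensity $b/m$, and $Y$ has the required dynamics with control $c(Y_{t-})$. Extend $W$ and $N$ independently after $\tau$.

Stop in real time at $n$, or when $X$ first reaches level $n$ if that is earlier. On the corresponding auxiliary interval, the suprema of $X-\hat M$, of $\int\iota\,d\widetilde W$ and of the compensated accident count have all moments. By (14), $\hat M$ is bounded in $L^\gamma$ over stopping times there.

So $\hat M$ and its products with the other two martingales, to which it is orthogonal, are uniformly integrable martingales there. By optional sampling, $M$, $MW$ and $M\tilde N$ are local martingales and $\mathbb EM_0=0$. Hence $[M,W]$ and $[M,N]$ are local martingales.

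*Step 5: optimality.* By (14) and $\gamma r>\rho$, the local martingale $e^{-rt}Y_t+\int_0^tre^{-rs}(\eta-h)ds$ is bounded in $L^\gamma$ over stopping times. Also $\mathbb E[(e^{-rt}Y_t)^\gamma;t<\tau]\to0$. This proves (1), so we have a contract.

We have $\mathbb E\hat S_{\theta_t}\ge v(y)$, $v\le\bar a$, and $v(Y_\tau)=F(Y_\tau)$ on $\{\tau<\infty\}$. Fatou's lemma gives $J\ge v(y)$. Finally, $v$ is continuous and tends to $-\infty$, so it attains its maximum on $[y_R,\infty)$. ∎

### Part (b)

The set $L$ is open, because $v'$ is continuous on $O\setminus D$ and $\max_{\mathcal C(y)}G$ is upper semicontinuous there. A plain contract has $Y_0=y\in L$. On each path, either $\tau=0$, or $Y$ spends a positive time in $L$ before $\tau$. Both contradict (8). ∎

### Part (c)

Necessity of $L=\emptyset$ is part (b). Suppose $L=\emptyset$. By Theorem 3(a), $O$ is bounded.

Let $g(y)=-\max_{\mathcal C_0(y)}G(y,c)$. On $O$ it is positive and lower semicontinuous. The sets $\mathcal C_0(y)$ increase with $y$, and $v'$ is locally Lipschitz on $O$. So, locally, $g(y)-Cy$ is non-increasing, and $g$ has locally bounded variation.

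The cost is separable, so we may take $(\eta,b,k)$ attaining $-g(y)$ and optimise $z=c_1a+c_2$ separately. With $p=v'(y)$,
$$\frac{c_1G}{z^2}=\frac p2+\frac1z-\frac{c_2+pc_2^2/2+c_1g}{z^2}.$$
The maximiser $z(y)$ is the projection of $2c_2+pc_2^2+2c_1g$ onto $[c_2,c_2+c_1\bar a]$. On $O$ it is locally of bounded variation and locally bounded away from zero.

Let $W^0=W+\int\alpha/\sigma\,dt$. This is the observed Brownian motion of the reference measure in [PR]. Between accidents the equation for $Y$ is
$$dY=(\rho d-rza)(Y)dt+r\sigma z(Y)dW^0.$$
Nakao's theorem [N] gives pathwise uniqueness for bounded Borel coefficients when the diffusion coefficient has bounded variation and is bounded away from zero. Localising and using weak existence, we obtain a strong solution up to the exit time $\tau$ from $O$. So the optimal contract of part (a) can be taken to depend only on output. Its payments are bounded.

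It remains to check the requirement of [PR] that the density process of the effort be uniformly integrable. By (3), $G\le-m$ on $\mathcal C_0(0)$. So (11), with $\mathsf s=1$, holds near $0$ too, and hence on all of $\bar O$.

For large $\Lambda$, the function $\varphi(x)=e^{\Lambda x}$ then satisfies $\mathcal A^{c(x)}\varphi+\varphi\ge1$ on $O$. As $Y$ is bounded, Itô's formula gives $\mathbb E\tau<\infty$. So the density stopped at $\tau$ has terminal expectation $1$ under the reference measure, and it is uniformly integrable. The contract is plain.

For the second claim, put $y_1=\inf\{x>0:x\notin O\}$. Started in $(0,y_1)$, the process stays there until termination. So it suffices to show that $L\cap(0,y_1)=\emptyset$.

Let $(l,l')$ be a component of this set. On it $v$ is affine, with slope $p$ say. For a fixed control, $\Psi$ is non-increasing in $y\in[l,l')$, so $G$ is non-decreasing by (2). Hence $G(l,c)<0$ for all $c\in\mathcal C(l)$. Since $l\notin L$, this forces $l=0$.

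Then $v(y)=py$ near $0$, with $p\ge F'(0)$. The controls $(0,a,m,h_a(a,m),0)$ have $G(0,c)=a-m+ph(a,m)$. By hypothesis this is non-negative for some $a$, a contradiction.

Finally, $v$ has a maximiser in $[0,y_1]$. Indeed, if $\max v=0$ we may take $0$. Otherwise concavity gives $v>0\ge F$ between $0$ and any maximiser. ∎

## 8. Examples

**Example 1: an informational rent for every $\delta$.** Let $A$ and $B$ be intervals and $h=(a/\bar a)^2+(m-b)^2$. Fix $y_1>0$. Take effort $(\bar a,m)$, $Z=2/\bar a$, $K=0$ and $\eta=Y+1$, so that $Y=y_1+(2r\sigma/\bar a)W$. Terminate at time $1$ or on exit from $(0,2y_1)$.

This is a simple contract, and $J\ge\bar a\,\mathbb E(1-e^{-\rho\tau})-C\to\infty$ as $\bar a\to\infty$. So $v(y_1)>0$ and $v'_+(0)>0$ for large $\bar a$. This contradicts the last assertion of [PR, Theorem 5.7(ii)]. It also shows that the second case of Theorem 3(d) occurs.

**Example 2: a disconnected stopping region and no optimal plain contract.** Let $r=\rho=\sigma=1$, $F(y)=-y^2$, $A=[0,3.2]$, $B=[1,10]$ and
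$$h=\tfrac1{10}(a/3.2)^2+\tfrac1{10}(10-b)+10^{-6}(10-b)^2.$$
Condition (N) holds, and $b<10$ requires $k>1$. We have
$$\mathcal A^cF+f=a-b-2yh-(\eta-y)^2-bk^2/10-z^2,$$
which is at most $0.1$ for $y>1$.

The concave function $w=F+\min\{((y-\frac12)^+)^2,\frac14\}$ is therefore a supersolution. For $y>1$, (5) follows from the bound just given. For $y<1$, it follows from (3), since $b=10$. So $v=F$ on $[0,\frac12]$, and $v$ is strictly decreasing.

Suppose $v(1)=F(1)$. Then $g=v-F$ satisfies $0\le g\le(y-1)^2$ and $g''\le2$. Hence $|g'|\le0.02$ on $[1,1.01]$.

For $y\in[1.001,1.01]$ use the control $c=(y,\,3.2,\,1,\,1/16,\,1.00018)$. It has $\mathcal A^cF+f>0.07$ and $0<d<1.2$. So (5) gives
$$0\ge0.07-1.2|g'|-1.1g+g''/512,$$
and $g''<-20$ a.e. Then $g'$ falls by at least $0.18$ on this interval, a contradiction. Thus $1\in O$.

By (3), $O\cap(0,1)\subset L$, so $v$ is affine on each component of this set. An affine function cannot exceed $F$ between two contact points. So $O\cap(0,1]=(l,1]$ for some $l\in[\frac12,1)$. There are three consequences.

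* The stopping region $\{v=F\}$ contains $[0,l]$ and a half-line, but not the point $1$.
* The second derivative $v''$ jumps from $-2$ to $0$ at $l$. So $C^{1,1}_{\rm loc}$ in Theorem 1(c) cannot be improved to $C^2$.
* For a reservation utility in $(l,1)$, the problem of [PR] has no optimal contract, by Theorem 2(b).

**Example 3: a kink.** The mechanism is that of [BMRV]. Let $r=\rho=\sigma=1$, $F(y)=-y^2$, $A=\{0,n\}$, $B=\{1,2n\}$ and
$$h=(a/n)^2+h_0\Big(\frac{2n-b}{2n-1}\Big)^2,\qquad h_0=1-\frac1{2n}.$$
Then $\Sigma=\{1\}$.

From $y=2$ use effort $(n,1)$, $Z=1/n$, $K=1$, and the payment that makes $d=0$. Terminate at time $1$, at the first accident, or on exit from $(1,3)$. Then $J\to\infty$ as $n\to\infty$. So for large $n$, concavity gives $2<p:=v(1)\le n$.

Replace $v$ by $py$ on $[0,1]$. The result is concave and lies between $F$ and $v$. It satisfies (5) on $(0,1)$ by (3), because $b=2n$ there. It satisfies (5) on $(1,\infty)$ because it is at most $v$ and equals $v$ there. By minimality, $v(y)=py$ on $[0,1]$.

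If $v$ were differentiable at $1$, the control $(0,0,1,0,1)$ would have $G=-1+ph_0>0$, contradicting Lemma 4(i). So the exceptional set in Theorem 1(a) is needed.

**Example 4: the numerical example of [PR, Section 5.3].** Here $F(y)=-y^2$, $r=\rho=0.1$, $\sigma=1$, $A=[0,4.6]$, $B=[0.1,0.2]$ and $h=a^2/2+2a/5+1/b-5$.

We have $H(-1)=0.18-0.2<0$, so $O\subset(0,\frac12)$ by Section 6. Any $b<m$ requires $rk>\frac12$. So $b=m$ on $O$, and (3) gives $D=\emptyset$.

On $O$, the function $\max_{\mathcal C(y)}G$ is attained at $k=0$ and is continuous. On a component of $L$ it would be constant, so neither endpoint would lie in $O$. Then $v$ would be affine between two contact points, which is impossible. Hence $L=\emptyset$.

In this example, therefore, $v\in C^1(0,\infty)\cap C^2(O)$. An optimal plain contract exists for every reservation utility. Whenever its promise is positive, it grants a golden parachute.
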